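\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Solvable and periodic non-hopfian relatively free groups]
{Solvable and periodic non-hopfian\\ relatively free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least derived length of a non-hopfian solvable relatively free group of finite rank is 5. We give a finitely based variety of derived length 5, as well as finitely based varieties of finite exponent, in which no noncyclic free group is hopfian.
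\end{abstract}
\maketitle

\section{Introduction}

A group is {\em hopfian} if each of its surjective endomorphisms is injective. Problems of Baumslag \cite{B63} and H. Neumann \cite[Problem 15]{N67} asked whether relatively free groups of finite rank have this property. Ivanov and Storozhev \cite{IS05} answered in the negative. Using graded diagrams, they built a nontrivial variety in which no noncyclic free group is hopfian. Their variety has exponent 0, and its free groups of finite rank are limits of torsion-free hyperbolic groups.

We know of no earlier example that is solvable or has finite exponent. Finitely generated metabelian groups are residually finite by a theorem of P. Hall \cite{H59}, and hence are hopfian. Kleiman constructed solvable relatively free groups that are not residually finite but are hopfian (see \cite{K82}, \cite{K84} and the discussion in \cite{AA15}). Adian and Atabekyan \cite{AA15} and Coulon and Sela \cite{CS21} proved the hopfian property for certain periodic products and certain periodic quotients of hyperbolic groups, respectively.

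Here we give examples of both kinds and determine the derived length at which the hopfian property first fails. Let $[a,b]=aba^{-1}b^{-1}$. If $u$ lies in a free group $F$ and $\lambda=\sum k_g g\in\Z F$, we write $u^\lambda=\prod_g gu^{k_g}g^{-1}$, with the factors in any fixed order. Put
\begin{gather}
\label{tk}
t=\bigl([x,y]^{1+x+x^3+y+xy}\bigr)^4,\qquad \kappa=[t,[y^3,x]],\\
\label{vw}
v(x,y)=\kappa^{y^{-3}(x-1)(t-1)}\,x,\qquad
w(x,y)=\kappa^{y^{-3}(t-1)(x^{-1}-1)}\,x .
\end{gather}

\begin{theorem}\label{T1}
Let $\mathfrak M$ consist of the solvable groups of derived length at most $5$ that satisfy the identity $w(v(x,y),y)\equiv x$. Then no free group of rank at least $2$ in $\mathfrak M$ is hopfian.
\end{theorem}

\begin{theorem}\label{T2}
Every relatively free group of finite rank that is solvable of derived length at most $4$ is hopfian.
\end{theorem}

\begin{theorem}\label{T3}
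Let $p,\ell$ be distinct primes and suppose that the free Burnside group $B(r,n)$ is infinite. Then there is a finitely based variety of exponent $p^3\ell n$, containing all groups of exponent $n$, in which no free group of rank at least $r$ is hopfian.
\end{theorem}

The group $B(2,n)$ is infinite for odd $n\ge665$ \cite{A79} and for all sufficiently large $n$ \cite{I94}, \cite{L96}. So Theorem \ref{T3} applies, with $r=2$, to every sufficiently large exponent that is divisible by 24 or by 135.

In Sect.~2 we construct groups on which a word map imitates the one-sided shift of a sequence. Words with independently prescribed central values are a theme of Kleiman's work \cite{K82}, \cite{K84}, and Lemma \ref{L1} is a variation on that idea. A link between the hopfian property and one-sided inverses also appears, for wreath products, in \cite{BF24}. In Sect.~3 we show that no such shift exists in smaller derived length. The theorems are deduced in Sect.~4.

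Throughout, $F$ is the free group on $x_1,\dots,x_r$. For $f\in\Z F$ and a tuple $\q\in Q^r$, the value of $f$ in $\Z Q$ is $f(\q)$. If $A$ is an abelian normal subgroup of $Q$ and $g\in F$, then
\begin{equation}\label{lin}
g(a\q)=\lambda(a)g(\q)\quad (a\in A^r),\qquad
\lambda(a)=\sum_i(\partial_ig)(\q)\,a_i ,
\end{equation}
where the $\partial_i$ are the Fox derivatives. The homomorphism $\lambda\colon A^r\to A$ depends only on $g$ and on $\q$ modulo $A^r$.

\section{Main Construction}

\begin{lemma}\label{L1}
Let $M$ be a vector space over $\FF_p$ and $\e\colon M\to\FF_p$ a linear map. Let $\X\subseteq M\setminus\ker\e$ be nonempty and closed under multiplication by nonzero scalars. Then there are a group $N$ of exponent dividing $p^3$, a central element $c\in N$ of order $p$, and an epimorphism $N\to M$, $z\mapsto\bar z$, with the following properties. The kernel is nilpotent of class at most $p$, every $z^{p^2}$ lies in $\langle c\rangle$, and $z^{p^2}\ne1$ if and only if $\bar z\in\X$.
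\end{lemma}

\begin{proof}
Take the free associative $\FF_p$-algebra on symbols $X_u$, $u\in M$, modulo the monomials of degree greater than $p$. Its elements with constant term 1 form a group $E$ of class at most $p$ and exponent dividing $p^2$. The group $M$ acts on $E$ by translating indices. Let $N_0\le E\rtimes M$ consist of all $\xi m$ such that the coefficients of the linear part of $\xi$ have sum $\e(m)$.

Let $U$ be the space of homogeneous elements of degree $p$ that are invariant under cyclic rotation of monomials. Choose one generator $m$ for each one-dimensional subspace that meets $\X$, and call the cosets $u+\langle m\rangle$ {\em lines}. In an element of $U$, the coefficient of $X_uX_{u+m}\cdots X_{u+(p-1)m}$ depends only on the line. Summing these coefficients over all lines gives an $M$-invariant linear map $\omega\colon U\to\FF_p$. Put $N=N_0/(1+\ker\omega)$. The image of $1+U$ in $N$ is central, of order at most $p$.

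Let $z=\xi m\in N_0$. The linear part $Y=\sum Y(u)X_u$ of $z^p\in E$ is the sum of the translates of the linear part of $\xi$ by $0,m,\dots,(p-1)m$. We have
$$
z^{p^2}=1+Y^p,\qquad Y^p\in U,\qquad
\omega(Y^p)=\sum_{\text{lines }L}\ \prod_{u\in L}Y(u).
$$
If $m=0$, then $Y=0$. Otherwise translation by $m$ permutes the lines and preserves the products, so only the fixed lines contribute modulo $p$. There are none if $m\notin\X$. If $m\in\X$, they are all the cosets of $\langle m\rangle$, and
$$
\omega(Y^p)=\sum_{u\in M/\langle m\rangle}Y(u)^p
=\sum_{u\in M/\langle m\rangle}Y(u)=\e(m)\ne0 .
$$
Hence a generator $c$ of the image of $1+U$ is as required.
\end{proof}

Let $R$ be a verbal subgroup of $F$ and let $p\ne\ell$ be primes. Put
$$
\Gamma=F/R,\qquad \Gamma_1=F/R'R^p,\qquad M=R/R'R^p ,
$$
so that $M$ is a left $\FF_p\Gamma$-module. Given $\e$ and $\X$, take $N$ and $c$ from Lemma \ref{L1}. Denote the map $\Gamma_1\to\Gamma$ by $g\mapsto\bar g$ and choose a set-theoretic section $\tau$ of it.

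Let $Q$ be the group of all pairs $(g,f)$, where $g\in\Gamma_1$ and $f\colon\Gamma\to N$ is a function such that each $f(\gamma)$ maps to $\tau(\bar g\gamma)^{-1}g\tau(\gamma)\in M$. The multiplication is
$$
(g_1,f_1)(g_2,f_2)=\bigl(g_1g_2,\ \gamma\mapsto f_1(\bar g_2\gamma)f_2(\gamma)\bigr).
$$
Then $Q$ maps onto $\Gamma_1$, and the kernel of $Q\to\Gamma$ embeds in the Cartesian power $N^\Gamma$. Let $S=\bigoplus_{\gamma\in\Gamma}S_\gamma$, where each $S_\gamma$ is a copy of the $N$-module $(c-1)\FF_\ell N$. The pair $(g,f)$ acts on $S$ by sending $s\in S_\gamma$ to $f(\gamma)s\in S_{\bar g\gamma}$. Finally, set
\begin{equation}\label{G}
G=S\rtimes Q .
\end{equation}

Once a tuple $\q\in Q^r$ is fixed, we regard each $f\in\Z F$ as the operator $f(\q)$ on $S$. Fix an integer $p'$ with $pp'\equiv1\pmod\ell$, and for $u\in R$ put
$$
E(u)=1-p'\sum_{j=0}^{p-1}u^{jp^2}\in\Z F .
$$
Since $R$ is verbal, the image $m$ of $u(\q)$ in $\Gamma_1$ lies in $M$. By Lemma \ref{L1}, $u^{p^2}$ acts on $S_\gamma$ as a power of $c$, and this power is nontrivial exactly when $\gamma^{-1}m\in\X$. Therefore
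\begin{equation}\label{test}
E(u)\text{ is the coordinate projection of }S\text{ onto }
\bigoplus_{\gamma^{-1}m\in\X}S_\gamma .
\end{equation}
Moreover, $u(\q)^{p^2}$ is central in the kernel of $Q\to\Gamma$. So if $t=u^{p^2}$ and $u_1\in R$, then $[t,u_1]$ is a law of $Q$, and for every $\q$ we have the equality of operators
\begin{equation}\label{fox}
\partial_i[t,u_1]=(1-u_1)\partial_it+(t-1)\partial_iu_1 .
\end{equation}

\begin{lemma}\label{L2}
Let $\kappa\in F$ be a law of $Q$, fix $i$, and put $\rho=\partial_i\kappa$. Suppose that $a,b,e,\sigma\in\Z F$ satisfy
\begin{equation}\label{shift}
e^2=e,\quad eae=a,\quad ebe=b,\quad ab=e,\quad e\rho\sigma e=e
\end{equation}
on $S$ for every $\q$, and that $ba\ne e$ for some $\q$. Put $v=\kappa^{\sigma(b-e)}x_i$ and $w=\kappa^{\sigma(a-e)}x_i$. Write $w\circ v$ for the result of substituting $v$ for $x_i$ in $w$. Then $w\circ v\equiv x_i$ is an identity of $G$, whereas $v\circ w\equiv x_i$ is not.
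\end{lemma}

\begin{proof}
Let $\alpha=\sigma(b-e)$ and $\beta=\sigma(a-e)$. At the tuple $(s_1q_1,\dots,s_rq_r)\in G^r$, the word $\kappa$ takes the value $k=\sum_j(\partial_j\kappa)s_j\in S$. Replacing the $i$th entry of the tuple by the value of $v$ changes $s_i$ to $s_i+\alpha k$, and so changes $k$ to $k+\rho\alpha k$. Hence $w\circ v$ adds to $s_i$ the vector
$$
(\alpha+\beta+\beta\rho\alpha)k
=\sigma\bigl((b-e)+(a-e)+(a-e)(b-e)\bigr)k=\sigma(ab-e)k=0 .
$$
In the same way, $v\circ w$ adds $\sigma(ba-e)k$. Choose $\q$ and $s\in S$ with $(ba-e)s\neq0$, and take $s_i=\sigma es$ and $s_j=0$ for $j\ne i$. Then $\sigma(ba-e)k=\sigma(ba-e)s$. This is nonzero, because $\sigma$ is injective on $eS$.
\end{proof}

\begin{lemma}\label{L3}
There is a solvable group of derived length at most $5$ that satisfies $w(v(x,y),y)\equiv x$ but not $v(w(x,y),y)\equiv x$, where $v,w$ are the words \eqref{vw}.
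\end{lemma}

\begin{proof}
Take $F=F(x,y)$, $R=F'$, $p=2$ and $\ell=3$. Then $\Gamma=\Z^2$, and $M$ is the free $\FF_2\Gamma$-module on $[x,y]$. We identify $M$ with $\FF_2[x^{\pm1},y^{\pm1}]$. Let $\e$ be the augmentation, and put
$$
\lambda=1+x+x^3+y+xy,\qquad \X=\{x^{-k}\lambda : k\ge0\}.
$$
The polynomial $\lambda$ is irreducible, since it is linear in $y$ with coprime coefficients. The group $N$ has derived length at most 3, so the group \eqref{G} has derived length at most 5. We apply Lemma \ref{L2} with $x_i=x$, with $t,\kappa$ as in \eqref{tk}, and with
$$
e=t-1,\qquad b=xe,\qquad a=ex^{-1},\qquad \sigma=y^{-3}.
$$
Note that $e\equiv E([x,y]^\lambda)\pmod3$.

Fix $\q$. If $e=0$ on $S$, then \eqref{shift} is trivial, so let $e\ne0$. Let $\theta$ be the endomorphism of $\Gamma$ that sends $x,y$ to the images of $q_1,q_2$, and let $m\in M$ be the image of $[q_1,q_2]$. Computing modulo $[F',F]$ gives $\e(m)\equiv\det\theta\pmod 2$. By \eqref{test}, $\theta(\lambda)m=\gamma\lambda$ for some $\gamma\in\Gamma$. Hence $\e(m)=1$, so $\theta$ is injective and $\theta(\lambda)$ is not a unit. Since $\lambda$ is irreducible, $\theta(\lambda)\in\Gamma\lambda$.

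Thus an affine transformation of the plane with linear part $\theta$ permutes the points
$$
(0,0),\ (1,0),\ (3,0),\ (0,1),\ (1,1).
$$
The first three form the only collinear triple and are unequally spaced, so each of them is fixed. Then the vector $(1,0)$ is fixed, and the last two points cannot be interchanged. Therefore $\theta$ is the identity.

Now $e$ is the projection onto $\bigoplus_{k\ge0}S_{\gamma x^k}$, and each $g\in F$ maps $S_\delta$ onto $S_{g\delta}$. This gives the first four equalities in \eqref{shift}. It also shows that $ba$ kills $S_\gamma$, so that $ba\ne e$. By \eqref{fox},
$$
\rho=(1-[y^3,x])\,\partial_xt+(t-1)(y^3-[y^3,x]).
$$
Every term of $\partial_xt$ has exponent sum 0, 1 or 2 on $y$. Hence $\rho\sigma-(t-1)$ is a combination of words $g$ with nonzero exponent sum on $y$, and $ege=0$ for such $g$. So $e\rho\sigma e=e^3=e$. It remains to note that $e\ne0$ when $\q$ is a lift of the pair $(x,y)$ from $\Gamma_1$ to $Q$.
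\end{proof}

\begin{lemma}\label{L4}
Let $R=F^n$ and suppose that $\Gamma=B(r,n)$ is infinite. Then, for any primes $p\ne\ell$, one can choose $\e,\X$ and $\kappa\in F'\cap R$ so that the hypotheses of Lemma \ref{L2} hold for some $a,b,e,\sigma$, with $i=2$.
\end{lemma}

\begin{proof}
Let $o\in M$ be the image of $x_1^n$ and let $\Omega=\Gamma o$. The element $x_1$ fixes $o$, and the map $M\to\FF_p\Gamma$ induced by $\partial_1$ sends $\gamma o$ to the sum of the coset $\gamma\langle x_1\rangle$. Hence $\Omega\cong\Gamma/\langle x_1\rangle$, and $\Omega$ is linearly independent. We identify finite subsets of $\Omega$, and of $F$, with their sums. Let $\e$ be the exponent sum on $x_1$, divided by $n$ and reduced modulo $p$. Then $\e=1$ on $\Omega$.

The subgroup $\Delta=\Gamma'$ has finite index in $\Gamma$, so it is infinite and finitely generated. It acts freely on $\Omega$, because $\langle x_1\rangle$ embeds in $\Gamma/\Delta$. We use the same letters for words in $F'$ and for their images in $\Delta$. Put $h_0=1$, and choose $h_1,\dots,h_d\in F'$ with distinct nontrivial images that generate $\Delta$ as a semigroup. By K\"onig's lemma there are distinct $\gamma_0,\gamma_1,\ldots\in\Delta$ with $\gamma_{j+1}=h_{i(j)}\gamma_j$. Put $\Delta_i=\{\gamma_j: i(j)=i\}$ for $1\le i\le d$.

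Fix $k\in\{5,7\}$ with $k\ne p$. Choose finite subsets $P$, $P_i$, $P_i^*$ $(0\le i\le d)$ and $T_i$ $(1\le i\le d)$ of $F'$, whose union $U$ maps injectively to $\Delta$, such that:
\begin{enumerate}
\item[(A1)] all of them contain $P$, and $(P_i\cap P_i^*)\setminus P=\{h_i\}$;
\item[(A2)] their sizes are pairwise distinct, greater than $k$, and prime to $pk$;
\item[(A3)] if $\gamma\in\Delta$ and $\gamma P\subseteq U$ in $\Delta$, then $\gamma=1$.
\end{enumerate}
Properties (A1) and (A2) are obtained by padding the sets with new words. For (A3), use a left-invariant word metric on $\Delta$. Choose one element $g\in P$ last, so that its distance from $U\setminus\{g\}$ exceeds the diameter of $U\setminus\{g\}$. Since $|P|\ge3$, an isometric embedding $P\to U$ must fix $g$.

Let $K$ be the largest size in (A2). Enlarge $U$ to a finite set $U^*\subset F'$ that maps injectively to $\Delta$ and has more than $kK^2$ elements. Write $\mathcal P$ for the family consisting of $P$ and all $P_i,P_i^*$. Let $\X$ consist of the nonzero multiples of the following subsets of $\Omega$:
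\begin{itemize}
\item all subsets of size 1 or $k$;
\item the sets $\gamma Zo$, where $\gamma\in\Delta$ and $Z\in\mathcal P$;
\item the sets $\gamma^{-1}T_io$, where $\gamma\in\Delta_i$ and $1\le i\le d$.
\end{itemize}
Then $\X\cap\ker\e=\varnothing$.

For $\lambda\in\Z F$, put $E_\lambda=E((x_1^n)^\lambda)$. Let $e_0$ be the product of
\begin{itemize}
\item all $E_Z$, where $Z\in\mathcal P$ or $Z$ is a subset of $U^*$ of size 1 or $k$;
\item all $1-E_{g_1-g_2+g_3}$, where $g_1,g_2,g_3\in U^*$ are distinct.
\end{itemize}
With $i$ running from 1 to $d$, put
$$
e_i=e_0E_{T_i},\qquad e=\sum e_i,\qquad b=\sum h_ie_i,\qquad a=\sum e_ih_i^{-1}.
$$

Fix $\q$. Let $\theta\colon F\to\Gamma$ be the homomorphism it induces, and let $m\in M$ be the image of $q_1^n$. Since $\theta(F')\subseteq\Delta$, the operators just defined preserve each {\em block} $\bigoplus_{\delta\in\Delta}S_{\delta\gamma}$. They vanish on every block on which $e_0=0$. So suppose that $e_0\ne0$ on some $S_\gamma$. Conjugating $\q$ by an element of $Q$ conjugates all the operators, and we may assume that $\gamma=1$.

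By \eqref{test}, $\theta(g)m\in\X$ for all $g\in U^*$. In particular $m\in\X$, and the support of $m$ has some size $s\le K$. The map $\theta$ is injective on $U^*$, for $\theta(g_1)=\theta(g_2)$ would give $\theta(g_1-g_2+g_3)m\in\X$. The support of a given $\theta(g)m$ meets that of $\delta m$ for at most $K^2$ elements $\delta\in\Delta$. Hence some $k$ of the vectors $\theta(g)m$ have pairwise disjoint supports. Their sum lies in $\X$ and has support of size $ks$, so $s=1$ by (A2).

Now, for $Z\in\mathcal P$, the support of $\theta(Z)m$ has size $|Z|$, and so it is a $\Delta$-translate of $Zo$. In particular, $m$ is supported in $\Delta o$. After conjugating $\q$ by a lift of an element of $\Delta$, we may assume that $m$ is a multiple of $o$. Then $\theta(Z)=\gamma_ZZ$ with $\gamma_Z\in\Delta$. By (A3), every $\gamma_Z$ equals $\gamma_P$. By (A1), $\theta(h_i)=\gamma_Ph_i$, and the case $i=0$ gives $\gamma_P=1$. Thus the endomorphism of $\Gamma$ induced by $\theta$ is the identity on $\Delta$.

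It follows from \eqref{test} and (A3) that, on our block, $e_0=1$ and $e_i$ is the projection onto $\bigoplus_{\gamma\in\Delta_i}S_\gamma$. So $e$ is the projection onto $\bigoplus_jS_{\gamma_j}$. The operator $b$ maps $S_{\gamma_j}$ onto $S_{\gamma_{j+1}}$, while $a$ inverts these maps and kills $S_{\gamma_0}$. Both kill the other summands of the block. This proves the first four equalities in \eqref{shift}, and shows that $ba\neq e$ whenever $e_0\ne0$. A lift of $(x_1,\dots,x_r)$ from $\Gamma_1$ to $Q$ does give $e_0\ne0$.

Finally, let $t=x_1^{np^2}$, $t_1=x_2tx_2^{-1}$ and $\kappa=[t,t_1]$. By \eqref{fox}, $\rho=\partial_2\kappa=(t-1)(1-t_1)$. If $e\ne0$, then $m$ is a nonzero multiple of a point of $\Omega$, so $t$ and $t_1$ act on every $S_\gamma$ as nontrivial powers of $c$. In that case $(t-1)\sum_{j=0}^{p-1}jt^j=p$ on $S$, and likewise for $t_1$. Hence
$$
\sigma=-(p')^2\Bigl(\sum_{j=0}^{p-1}jt_1^j\Bigr)\Bigl(\sum_{j=0}^{p-1}jt^j\Bigr)
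$$
satisfies $\rho\sigma=1$ whenever $e\ne0$. This gives the last equality in \eqref{shift}.
\end{proof}

\section{Several Lemmas}

The notation of Sect.~2 is no longer in force. In this section $Q$ is a finitely generated solvable group of derived length at most 3, $A=Q''$, $M=Q'/A$, and $I$ is a two-sided ideal of $\Z Q$. Our goal is Lemma \ref{L9}. Its proof first passes to a module induced from a finite-dimensional one (Lemmas \ref{L5} and \ref{L6}). It then shows that an operator which is nonzero for one tuple is nonzero for many tuples (Lemmas \ref{L7} and \ref{L8}).

Let $e$ be an $r\times r$ matrix over $\Z Q$ that is a nonzero idempotent modulo $I$. Consider pairs $(H,\Lambda)$, where $H\le Q$ and $\Lambda$ is a $k$-algebra spanned by the image of a given homomorphism $H\to\Lambda^\times$. Here $k$ is $\Z$ or a field. The $Q$-module $\Ind\Lambda=\Z Q\otimes_{\Z H}\Lambda$ is a free right $\Lambda$-module, with basis indexed by a transversal of $H$. An element $f\in\Z Q$ acts on it by the matrix with entries $\pi_H(g_1^{-1}fg_2)$, where $\pi_H$ deletes the terms outside $H$. Call the pair {\em admissible} if $I$ annihilates $\Ind\Lambda$ and $e$ does not annihilate $(\Ind\Lambda)^r$.

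The next two lemmas use variants of the standard method of shortening relations in group algebras (see \cite{P77}). The end of the next proof adapts Bass's proof \cite{B60} that a nonzero projective module differs from its radical.

\begin{lemma}\label{L5}
Let $(H,\Lambda)$ be admissible, and let $B$ be a normal subgroup of $H$ with abelian image in $\Lambda$. Then there is an admissible pair $(H_1,\Lambda_1)$ over a field $K_1$ such that

$(a)$ $H_1\le H$, and $H_1$ contains every element of $H$ that commutes with $B$ in $\Lambda$;

$(b)$ there is a ring homomorphism from the $k$-span of $H_1$ in $\Lambda$ to $\Lambda_1$ that is compatible with the maps from $H_1$ and sends $k$ and $B$ into $K_1$.
\end{lemma}

\begin{proof}
Let $C$ be the $k$-span of $B$ in $\Lambda$, and choose $0\ne\xi\in(\Ind\Lambda)^r$ with $e\xi=\xi$. By Zorn's lemma there is a maximal family $\G$ of ideals of $C$ that contains $C$, is closed under products, and satisfies $\xi\fb\ne0$ for all $\fb\in\G$. Call the remaining ideals {\em small}. By maximality, $\fa$ is small exactly when $\xi\fa^j\fb=0$ for some $j\ge1$ and $\fb\in\G$. So subideals and finite sums of small ideals are small, and $\fp=\{c: cC\text{ is small}\}$ is a prime ideal.

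For $h\in H$, let $\fa_h$ be the ideal generated by all $c-hch^{-1}$, $c\in C$. We have $\fa_{h^{-1}}=\fa_h$ and $\fa_{gh}\subseteq\fa_g+\fa_h$. Hence $H_1=\{h:\fa_h\text{ is small}\}$ is a subgroup, and it satisfies (a). Since $h\fa h^{-1}\subseteq\fa+\fa_h$, conjugation by $H_1$ preserves $\G$ and $\fp$.

Let $T$ be the set of $u\in\Lambda$ with $u\fb=0$ for some $\fb\in\G$. This is a left ideal, and it is stable under right multiplication by $H_1$. So the image $\bar\Lambda$ in $\Lambda/T$ of the span of $H_1$ is a ring. We claim that
\begin{equation}\label{sum}
\Lambda/T=\bigoplus_{hH_1\in H/H_1}h\bar\Lambda .
\end{equation}
The commutative ring $C\otimes_kC$ acts on $\Lambda$ by left and right multiplication. Let $\fd_h$ be its ideal generated by all $c\otimes1-1\otimes h^{-1}ch$. Then $\fd_h$ kills $Ch$, and $\fd_h+\fd_g$ contains $1\otimes\fa_{g^{-1}h}$.

Suppose that $(u-u')\fb=0$, where $\fb\in\G$, $u$ is a combination of elements $h_i\in H_1$, and $u'$ is a combination of elements $g_j\in H\setminus H_1$. For $c\in\fb$, the element $uc=u'c$ is killed by $\prod_i\fd_{h_i}$ and by $\prod_j\fd_{g_j}$. It is therefore killed by $\prod_{i,j}(\fd_{h_i}+\fd_{g_j})$. Thus $u\,\fb\prod_{i,j}\fa_{g_j^{-1}h_i}=0$, and $u\in T$. This proves \eqref{sum}.

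By \eqref{sum}, $\Ind\bar\Lambda$ is a quotient of $\Ind\Lambda$, so it is killed by $I$. The image $\bar\xi$ of $\xi$ is nonzero by the choice of $\G$. The ring $C/\fp$ maps to the center of $\bar\Lambda/\fp\bar\Lambda$. Let $K_1$ be the field of fractions of $C/\fp$, and put
$$
\Lambda_1=K_1\otimes_{C/\fp}\bar\Lambda/\fp\bar\Lambda .
$$
Then (b) holds, and $I$ kills $\Ind\Lambda_1$.

Assume that $e$ kills $(\Ind\Lambda_1)^r$. Let $v$ be the finite column of nonzero coordinates of $\bar\xi$. From $e\bar\xi=\bar\xi$ we get $v=Xv$, where $X$ is a finite matrix over $\bar\Lambda$ that vanishes in $\Lambda_1$. So, for some $c\in C\setminus\fp$, the entries of $cX$ lie in $\fp\bar\Lambda$.

Choose a finitely generated subgroup $H_0\le H_1$ and a small ideal $\fa$ containing $\fa_h$ for all $h\in H_0$. Let $\Lambda_0\subseteq\bar\Lambda$ be the subring generated by the images of $C$ and $H_0$. We take $H_0$ and $\fa$ so large that $v$ has entries in $\Lambda_0$ and $cX$ has entries in $\fa\Lambda_0$. Every ideal $\fc\supseteq\fa$ of $C$ is $H_0$-invariant. Hence $\fc\Lambda_0=\Lambda_0\fc$, and $\fc^j\otimes1$ agrees with $1\otimes\fc^j$ modulo $\fd_h$ for $h\in H_0$. Each element of $\Lambda_0$ is killed by a product of such ideals $\fd_h$. Consequently, it is killed on the left by a power of $\fc$ if and only if it is killed on the right by a power of $\fc$.

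Let $U$ be the left ideal of $\Lambda_0$ generated by the entries of $v$. As $\fa$ is small, a power of $\fa$ kills $v$ on the right, and so $\fa^jU=0$ for some $j$. Put $\fc=\fa+cC$. The equality $cv=cXv$ gives $\fc U\subseteq\fa U$, whence $\fc^jU=0$. Therefore $vc^l=0$ for some $l$. Since $cC\in\G$, the definition of $T$ now gives $v=0$, a contradiction.
\end{proof}

\begin{lemma}\label{L6}
There is an admissible pair $(L,W)$ over a field $K$ for which the subgroup $Z$ of elements of $L$ acting as scalars contains $A$ and has finite index in $L$. In particular, $\dim_KW<\infty$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L5} to $(Q,\Z Q/I)$ and $B=A$. We obtain a pair $(H,\Lambda)$ over a field in which $A$ acts by scalars. We shall replace this pair several times, always writing $Z$ for the current subgroup of scalars. Under these replacements scalars remain scalars, and a scalar different from 1 remains different from 1.

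We first make an observation.
\begin{enumerate}
\item[$(*)$] If $Y$ is normal in $H$ and $[Y,H]\subseteq Z$, then we can pass to a pair $(H_1,\Lambda_1)$ in which $H_1\cap Y$ acts by scalars.
\end{enumerate}
Indeed, let $B\le Y$ be maximal with abelian image. It contains $Y\cap Z$ and so is normal in $H$. Apply Lemma \ref{L5}. The commutator of an element of $H_1\cap Y$ with an element of $B$ is a scalar in $\Lambda$ that becomes 1 in $\Lambda_1$. It is therefore 1 in $\Lambda$, and $H_1\cap Y=B$ by maximality.

Put $N=H\cap Q'$, so that $[N,N]\subseteq Z$. Apply Lemma \ref{L5} to the subgroup of elements of $N$ that commute with $N$ in $\Lambda$. This changes neither $N$ nor the commutation of its elements, so afterwards all such elements are scalars. Let $P=N/(N\cap Z)$, and let $\Lambda_N$ be the span of $N$. Representatives of the elements of $P$ are invertible eigenvectors for conjugation by $N$, with pairwise distinct characters. Hence they form a basis of $\Lambda_N$, and $\Lambda_N$ is a simple algebra.

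Let $H_1=\{h\in H:[P,h]\text{ is finite}\}$. This subgroup contains $NZ$, so it is normal in $H$. Consider a relation $\sum\beta_jh_j=0$, with $0\ne\beta_j\in\Lambda_N$ and distinct $h_j\in H$, whose nonempty support $\{h_j\}$ is minimal. Multiplying on the right, we arrange that $h_1=1$. As $\Lambda_N$ is simple, we may also assume that $\beta_1=1$. Taking the ring commutator with $n\in N$ shortens the relation, so $n\beta_j=\beta_jh_jnh_j^{-1}$ for all $j$ and $n$. Comparing supports in $P$ shows that $[P,h_j]$ is finite.

Thus each minimal relation lies in one coset of $H_1$ and can be normalized to have a coefficient 1. By induction on the support, every relation is a sum of relations lying in single cosets. So $\Lambda$ is induced from the span of $H_1$, and we may replace $(H,\Lambda)$ by $H_1$ and its span.

Now $H/N$ is finitely generated, and each element of $H$ fixes a subgroup of finite index in $P$. Hence $Y=\{n\in N:[n,H]\subseteq Z\}$ has finite index in $N$. After we apply $(*)$, the group $H/Z$ is an extension of a finite group by a finitely generated abelian group. Its center therefore has finite index. Applying $(*)$ to the preimage of this center finishes the proof.
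\end{proof}

Consider functions on the finite subsets $\alpha$ of an infinite set, with values in an abelian group. The {\em difference} of $\theta$ in an index $t$ is the function $\theta(\alpha\cup\{t\})\theta(\alpha)^{-1}$, defined for $t\notin\alpha$. We call $\theta$ a {\em polynomial of degree} at most $d$ if any $d+1$ differences in distinct indices annihilate it. The following proof is a form of Bergelson's PET induction \cite{B87}.

\begin{lemma}\label{L7}
Let $\Phi(\alpha)=\sum_{j=1}^k\theta_j(\alpha)v_j$, where the $v_j$ are vectors over a field $K$ and the $\theta_j$ are polynomials with values in $K^\times$. If $\Phi(\alpha)=0$ for all $\alpha\ne\varnothing$, then $\Phi(\varnothing)=0$.
\end{lemma}

\begin{proof}
For a polynomial $\eta$, an {\em $\eta$-move} picks an index $t$, discards it from the index set, and replaces a function $\Psi$ by
$$
\Psi(\alpha)-\eta(\alpha)\eta(\alpha\cup\{t\})^{-1}\Psi(\alpha\cup\{t\}).
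$$
Moves are linear, and they act on $\Phi$ by restriction. So it suffices to find a finite sequence of moves that annihilates all the $\theta_j$.

Let $\mathcal P_d$ be the group of polynomials of degree at most $d$. We show by induction on $d$ that a finite subset of a coset $\eta_0\mathcal P_d$ is annihilated by a sequence of $\eta$-moves with $\eta\in\eta_0\mathcal P_d$. For $d=0$, one $\eta_0$-move suffices. Let $d\ge1$ and $\theta,\eta\in\eta_0\mathcal P_d$. An $\eta$-move sends $\theta$ to $\theta-\theta\theta'$, where $\theta'\in\mathcal P_{d-1}$ is a difference of $\theta/\eta$. So, up to restriction, it preserves the span of each coset of $\mathcal P_{d-1}$ in $\eta_0\mathcal P_d$. Our subset meets finitely many of these cosets, and the induction hypothesis lets us treat them one after another.
\end{proof}

Let $L,Z,W$ be as in Lemma \ref{L6}, and let $\chi\colon Z\to K^\times$ give the action of $Z$ on $W$. We regard $W$ as the subspace $1\otimes W$ of $V=\Ind W$.

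\begin{lemma}\label{L8}
Let $f=\sum_{j=1}^kc_jg_j\in\Z F$, $\q^0\in Q^r$ and $w\in W$ satisfy $f(\q^0)w\ne0$. Put $\QQ=(Q')^r\q^0$ and $Y=\{\q\in\QQ:f(\q)w\ne0\}$. Then

$(a)$ each coset of $A^r$ that meets $Y$ is covered by $2^k$ translates $aY$, $a\in A^r$;

$(b)$ finitely many $M^r$-translates of the image $\bar Y$ of $Y$ cover $\bar\QQ=\QQ/A^r$.
\end{lemma}

\begin{proof}
(a) By \eqref{lin}, the function $\Phi(a)=f(a\q)w$ has the form $\sum_{j=1}^k\lambda_j(a)v_j$, with homomorphisms $\lambda_j\colon A^r\to A$ and vectors $v_j\in V$. We show by induction on $k$ that $2^k$ translates of the support of such a nonzero function cover $A^r$. If $\Phi(aa')=\lambda_k(a')\Phi(a)$ for all $a,a'$, then $\Phi$ vanishes nowhere. Otherwise, for some $a'$, the function $\Phi(aa')-\lambda_k(a')\Phi(a)$ is nonzero and has the same form with $k-1$ terms. Its support lies in two translates of the support of $\Phi$.

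(b) Assume the contrary. Then we can choose $m_1,m_2,\ldots\in M^r$ successively so that $m_\alpha\q^0\notin\bar Y$ for every nonempty finite set $\alpha$ of indices, where $m_\alpha=\prod_{t\in\alpha}m_t$. Let $\q^\alpha\in\QQ$ lift $m_\alpha\q^0$, with $\q^\varnothing=\q^0$.

Fix $\alpha\ne\varnothing$ and write $g_j(\q^\alpha a)=g_j(\q^\alpha)\lambda_j(a)$ for $a\in A^r$. Then
$$
\sum_jc_j\,\chi(\lambda_j(a))\,g_j(\q^\alpha)w=0\qquad\text{for all }a\in A^r.
$$
Call $j$ and $l$ equivalent if $g_j(\q^\alpha)L=g_l(\q^\alpha)L$ and $\chi\lambda_j=\chi\lambda_l$. Distinct characters are linearly independent, and $V$ is the direct sum of the translates of $W$. So for each equivalence class $J$ and each $l\in J$,
\begin{equation}\label{class}
\sum_{j\in J}c_j\,(g_l^{-1}g_j)(\q^\alpha)\,w=0 .
\end{equation}

Hindman's theorem \cite{H74} states that, for any finite coloring of the nonempty finite subsets of $\mathbb N$, there are infinitely many disjoint such sets whose nonempty finite unions all have the same color. We replace the $m_t$ by their products over these sets. We may then assume that the equivalence relation does not depend on $\alpha\ne\varnothing$, and that neither do the cosets $(g_l^{-1}g_j)(\q^\alpha)Z\in L/Z$ for equivalent $j,l$.

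Let $u=g_l^{-1}g_j$ for equivalent $j,l$. Modulo $A$ we have $u(\q^\alpha)=u(\q^0)\lambda(m_\alpha)$, where $\lambda\colon M^r\to M$ is a homomorphism. Comparing $\alpha=\{1\}$ with $\alpha=\{1,2\}$ gives $\lambda(m_2)\in Z/A$. Hence $u(\q^\alpha)=u(\q^0)z_\alpha$ for all $\alpha$, with $z_\alpha\in Z$ and $z_\varnothing=1$.

We claim that $\theta(\alpha)=\chi(z_\alpha)$ is a polynomial. Given this, Lemma \ref{L7} shows that \eqref{class} also holds for $\alpha=\varnothing$. Then $f(\q^0)w=0$, which is the desired contradiction.

To prove the claim, write $D=K^\times$ additively. Let $Q$ act on the functions $Q\to D$ by $(h\ph)(g)=\ph(gh)$, and identify $D$ with the constant functions. Choose $\ph$ with $\ph(gz)=\ph(g)+\chi(z)$ for $g\in Q$, $z\in Z$, and put $E=D+\Z Q\,\ph$. Then $A$ acts trivially on $E/D$. So $E/D$, the module $E^A\supseteq D$ of $A$-fixed elements, and $E/E^A$ are all $Q/A$-modules.

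Write $u-1=\sum_i(x_i-1)d_i$ with $d_i\in\Z F$, and put $\Psi_i(\alpha)=d_i(\q^\alpha)\ph$. Then
\begin{equation}\label{theta}
\theta(\alpha)+(u(\q^0)-1)\ph=(u(\q^\alpha)-1)\ph=\sum_i(q_i^\alpha-1)\Psi_i(\alpha).
\end{equation}
Let $\alpha\ne\varnothing$, and replace a single entry $q_i^\alpha$ by $q_i^\alpha a$, where $a\in A$. Since $j$ and $l$ are equivalent, $u(\q^\alpha)$ is multiplied on the right by an element of $A\cap\ker\chi$. So the middle term of \eqref{theta} does not change. Each of $\Psi_1(\alpha),\dots,\Psi_r(\alpha)$ changes by a constant, so the right side changes by $q_i^\alpha(a-1)\Psi_i(\alpha)$. Therefore $\Psi_i(\alpha)\in E^A$ for $\alpha\neq\varnothing$.

For a homomorphism $\lambda\colon M^r\to M$ and a function $\Phi$ with values in an $M$-module, define the {\em twisted difference}
$$
(\nabla_{t,\lambda}\Phi)(\alpha)=\lambda(m_t)^{-1}\Phi(\alpha\cup\{t\})-\Phi(\alpha).
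$$
Twisted differences in distinct indices commute. On $D$-valued functions they are the ordinary differences.

Fix $i$ and put $\Psi=\Psi_i$. By \eqref{lin}, modulo $D$ we have $\Psi(\alpha)=\sum_{s=1}^n\mu_s(m_\alpha)\ph_s$, with homomorphisms $\mu_s\colon M^r\to M$ and elements $\ph_s\in E/D$. For any tuple $\mathbf t$ of $n$ distinct indices, the operator $\nabla_{\mathbf t}=\prod_s\nabla_{t_s,\mu_s}$ annihilates this sum. Evaluating at $\varnothing$ modulo $E^A$, we find that $\Psi(\varnothing)\in E^A$ as well. Thus $\Psi$ takes values in $E^A$, and $\nabla_{\mathbf t}\Psi$ takes values in $D$.

Put $\Psi^*(\alpha)=q_i^\alpha\Psi(\alpha)$. Define $\nabla^*_{\mathbf t}$ in the same way as $\nabla_{\mathbf t}$, using the homomorphisms $m\mapsto m^{(i)}q_i^0\mu_s(m)(q_i^0)^{-1}$, where $m^{(i)}$ is the $i$th entry of $m$. Then
$$
(\nabla^*_{\mathbf t}\Psi^*)(\alpha)=q_i^\alpha(\nabla_{\mathbf t}\Psi)(\alpha)=(\nabla_{\mathbf t}\Psi)(\alpha).
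$$
Since $\nabla^*$ and $\nabla$ agree on $D$-valued functions, for disjoint tuples $\mathbf t,\mathbf t'$ we get
$$
\nabla_{\mathbf t}\nabla^*_{\mathbf t'}(\Psi^*-\Psi)
=\nabla_{\mathbf t}\nabla_{\mathbf t'}\Psi-\nabla_{\mathbf t'}\nabla_{\mathbf t}\Psi=0 .
$$
So each summand on the right of \eqref{theta} is annihilated by a fixed number of twisted differences, taken in arbitrary distinct indices. The same is true of the term $(u(\q^0)-1)\ph$, which does not depend on $\alpha$ and lies in $E^A$ by \eqref{theta}. The product of all these operators annihilates $\theta$. As $\theta$ is $D$-valued, it is a polynomial.
\end{proof}

By a {\em mean} on a set we understand a finitely additive probability measure defined on all its subsets. A solvable group is amenable, so it fixes a point in every nonempty compact convex set of means that it preserves. In particular, each of its actions on a nonempty set has an invariant mean, and invariant means lift along equivariant surjections. The dimension count below is related to the proof that group algebras of amenable groups are stably finite \cite{AOP02}.

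\begin{lemma}\label{L9}
Let $a,b$ be $r\times r$ matrices over $\Z F$. If $a(\q)b(\q)\equiv1\pmod I$ for all $\q\in Q^r$, then $b(\q)a(\q)\equiv1\pmod I$ for all $\q\in Q^r$.
\end{lemma}

\begin{proof}
Put $e=1-ba$ and assume that $e(\q^0)\not\equiv0\pmod I$. Apply Lemma \ref{L6} to the idempotent $e(\q^0)$. After conjugating $\q^0$, we have $f(\q^0)w\ne0$ for some entry $f$ of $e$ and some $w\in W$. We keep the notation of Lemma \ref{L8}.

Let $F$ act on $\QQ\times Q$ by $g(\q,h)=(\q,g(\q)h)$, and on $\QQ$ by $g*\q=g(\q)^{-1}\q\,g(\q)$. Both actions factor through $F/F'''$. The surjection $\QQ\times Q\to\QQ$, $(\q,h)\mapsto h^{-1}\q h$, is equivariant.

By \eqref{lin}, $F$ acts on $\bar\QQ$ by affine maps. Together with the translations by $M^r$, these maps generate a solvable group. Let $\bar\mu$ be a mean invariant under this group. By Lemma \ref{L8}(b), $\bar\mu(\bar Y)>0$.

Let $\mathcal T$ be the abelian group of all permutations of $\QQ$ that act on each coset of $A^r$ as a left translation by an element of $A^r$, which may depend on the coset. By \eqref{lin} again, the action of $F$ normalizes $\mathcal T$. So $\bar\mu$ lifts to a mean $\mu$ on $\QQ$ that is invariant under $F$ and $\mathcal T$. By Lemma \ref{L8}(a), $\mu(Y)\ge2^{-k}\bar\mu(\bar Y)>0$. Lift $\mu$ to an $F$-invariant mean on $\QQ\times Q$, and let $\nu$ be the image of this mean on $\Theta=\QQ\times Q/L$.

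Consider $\V=\bigoplus_{\q\in\QQ}V^r$, where $F$ acts on each summand through the corresponding tuple $\q$. Then $\V=\bigoplus_{\vartheta\in\Theta}\V_\vartheta$, where $\V_{(\q,hL)}=(hW)^r$ has dimension $d=r\dim W$, and $g\V_\vartheta=\V_{g\vartheta}$ for $g\in F$. Put $\Theta_0=\{\vartheta:e\V_\vartheta\ne0\}$. If $h^{-1}\q h\in Y$, then $(\q,hL)\in\Theta_0$. Hence $\nu(\Theta_0)>0$.

Let $\Sigma\subset F$ be the support of $e$. A finite set $\Phi\subseteq\Theta_0$ contains at least $|\Phi|/|\Sigma|^2$ points $\vartheta$ for which the sets $\Sigma\vartheta$ are pairwise disjoint. So $\V_\Phi=\bigoplus_{\vartheta\in\Phi}\V_\vartheta$ satisfies $\dim e\V_\Phi\ge|\Phi|/|\Sigma|^2$. On $\V$ we have $ab=1$, and hence $ea^ib^je=\delta_{ij}e$. Therefore the spaces $b^je\V_\Phi$, $j\ge0$, are independent and have equal dimensions.

Given $l\ge1$, let $\Sigma_l$ be the union of the supports of the matrices $b^je$ with $0\le j<ld|\Sigma|^2$. Comparing dimensions, we obtain $|\Sigma_l\Phi|\ge l|\Phi|$ for every finite $\Phi\subseteq\Theta_0$. By Hall's marriage theorem for families of finite sets, there are $l$ injections $\Theta_0\to\Theta$ with disjoint images, each of which sends every $\vartheta$ into $\Sigma_l\vartheta$. Since $\Sigma_l$ is finite and $\nu$ is invariant, each image has measure $\nu(\Theta_0)$. Thus $l\nu(\Theta_0)\le1$ for all $l$, contrary to $\nu(\Theta_0)>0$.
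\end{proof}

\section{Proofs of Theorems}

\begin{lemma}\label{L10}
Let $v,w\in F$. If a variety satisfies $w\circ v\equiv x_i$ but not $v\circ w\equiv x_i$, then none of its free groups of rank at least $r$ is hopfian.
\end{lemma}

\begin{proof}
Take a free basis that contains $x_1,\dots,x_r$. Let $\psi$ be the endomorphism that sends $x_i$ to $v$ and fixes the other basis elements. Then $\psi(w)=w\circ v=x_i$, so $\psi$ is surjective. Also $\psi(v\circ w)=v\circ w\circ v=v=\psi(x_i)$, although $v\circ w\ne x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The group of Lemma \ref{L3} lies in $\mathfrak M$, so Lemma \ref{L10} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $G\ne1$ be relatively free with basis $x_1,\dots,x_r$. We use induction on the derived length of $G$. Let $B$ be the last nontrivial term of the derived series. Then $Q=G/B$ is relatively free of derived length at most 3, and it is hopfian by induction.

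Let $\psi\colon G\to G$ be an epimorphism. Choose tuples of words $\mathbf u,\mathbf v\in F^r$ with $\psi(x_i)=u_i$ and $\psi(v_i)=x_i$ in $G$. By relative freeness, the corresponding word maps satisfy $\mathbf v\circ\mathbf u=\mathrm{id}$ on $G^r$. Since $\psi$ induces an automorphism of $Q$, they are mutually inverse on $Q^r$.

Put $b=(\partial_ju_i)$ and $a=((\partial_jv_i)(\mathbf u))$, and let $I$ be the annihilator of $B$ in $\Z Q$. By \eqref{lin}, the map $\mathbf u$ sends the coset of $B^r$ over $\q\in Q^r$ to the coset over $\mathbf u(\q)$ by an affine map with linear part $b(\q)$. The map $\mathbf v$ sends it back with linear part $a(\q)$. Hence $a(\q)b(\q)\equiv1\pmod I$ for all $\q$. By Lemma \ref{L9}, every $b(\q)$ is invertible on $B^r$. So $\mathbf u$ is a bijection of $G^r$, and $\mathbf u\circ\mathbf v=\mathrm{id}$. This means that the endomorphism $x_i\mapsto v_i$ is inverse to $\psi$.
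\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take the group \eqref{G} and the words $v,w$ provided by Lemmas \ref{L4} and \ref{L2}. Consider the variety defined by $x_1^{p^3\ell n}\equiv1$ and $w\circ v\equiv x_2$. It contains the group \eqref{G}, since $\Gamma$, $N$ and $S$ have exponents dividing $n$, $p^3$ and $\ell$, respectively. So Lemma \ref{L10} applies. Since $\kappa\in F'\cap F^n$, the variety contains all groups of exponent $n$ and the cyclic group of order $p^3\ell n$.
\end{proof}

\smallskip

We end by noting what remains open. The construction needs two different primes, so it gives no variety of prime power exponent. It also does not decide whether the groups $B(r,n)$ themselves are hopfian \cite[Problem 11.36(c)]{KN}.

\end{document}
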